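# A short proof of localization for random surfaces with monotone potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sellke proved that gradient random surfaces with even potentials satisfying $U'(x)\ge\min(\varepsilon x,(1+\varepsilon)/x)$ are localized on every percolation transient graph. We give a short proof of the full theorem. We cut the weight of each edge horizontally into a cap and a base, and apply one lemma on unimodal marginals twice. The proof uses no Gaussian mixtures, determinants, FKG inequality or Gaussian correlation inequality. It also gives an explicit tail bound and covers a strictly larger class of potentials.

## 1. Introduction

Let $G$ be an infinite, connected, locally finite graph, and fix a vertex $v$. For a finite vertex set $\Lambda$, identify $\mathbb R^\Lambda$ with the real functions on the vertices that vanish outside $\Lambda$. Let $E_\Lambda$ be the set of edges meeting $\Lambda$; loops contribute only constants and are discarded. Orient the edges arbitrarily, and write $\nabla_b\phi$ for the increment of $\phi$ along the edge $b$.

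Given a family $U=(U_b)$ of even potentials $U_b:\mathbb R\to\mathbb R$, the wired Gibbs measure on $\mathbb R^\Lambda$ is
$$
\mu_{\Lambda,U}(d\phi)=\frac1Z\prod_{b\in E_\Lambda}e^{-U_b(\nabla_b\phi)}\,d\phi .
$$
We always assume $v\in\Lambda$, since otherwise $\phi(v)=0$.

The family $U$ is *$\varepsilon$-monotone* if each $U_b$ is nondecreasing on $[0,\infty)$ and
$$
U_b'(x)\ge\min\Big(\varepsilon x,\frac{1+\varepsilon}{x}\Big)
$$
at every point of differentiability $x>0$. The graph $G$ is *percolation transient* if, for some $p_0<1$, Bernoulli($p_0$) bond percolation almost surely has a transient cluster. This holds for $\mathbb Z^d$ with $d\ge3$ [7], and for all transient transitive graphs [8].

**Theorem 1** (Sellke [11, Theorem 1.1]). *Let $\varepsilon>0$ and let $G$ be percolation transient. As $\Lambda$ and the $\varepsilon$-monotone family $U$ vary, the laws of $\phi(v)$ under $\mu_{\Lambda,U}$ form a tight family.*

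### Previous work

Brascamp, Lieb and Lebowitz [3] proved localization in dimensions $d\ge3$ for uniformly convex potentials and conjectured it much more generally. Magazinov and Peled [9] treated convex potentials with almost everywhere positive second derivative, on the torus.

To my knowledge, Sellke's is the only previous proof of Theorem 1. It has five stages.

1. Construct a comparison potential whose Gibbs weight is a mixture of centered Gaussians, and bound its derivative.
2. Write the comparison surface as a mixture of Gaussian free fields, and prove by a determinant inequality that the mixing law is log-supermodular.
3. Prove an "FKG–Gaussian correlation inequality" for such mixtures. This uses the FKG inequality, a monotone coupling and Royen's Gaussian correlation inequality. (Sellke notes that its Khatri–Šidák case suffices.)
4. Apply FKG again to replace the mixing law by a product measure.
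5. Bound the effective resistance of the resulting network using a transient percolation cluster.

Buchholz, Cotar and Schweiger [4, Proposition 1.4 and the discussion following it] observed that a layer-cake decomposition gives localization when $U_b(x)-\delta x^2$ is nondecreasing on all of $[0,\infty)$ for a fixed $\delta>0$. This requires at least quadratic growth, whereas Theorem 1 allows logarithmic growth. They identify the dependence among the mixing variables as a key obstacle to relaxing that hypothesis in their approach.

### What is new

We replace stages 1–4 by two applications of one elementary lemma. The argument proves the following stronger statement at no extra cost.

Call an even function $W:\mathbb R\to\mathbb R$ *admissible* if

- $w=e^{-W}$ is integrable, and
- for every $M>0$ there is $\delta_M>0$ such that $W(x)-\delta_Mx^2$ is nondecreasing on $[0,M]$.

Let $\mathcal U_W$ be the set of families $U$ of even potentials for which every $U_b-W$ is nondecreasing on $[0,\infty)$. For these families $Z<\infty$. Indeed, each $e^{-U_b}$ is bounded and integrable, and the gradients along a spanning tree of the graph with $\Lambda^c$ contracted to a point are linear coordinates on $\mathbb R^\Lambda$.

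Set
$$
p_M=\frac{\int_{\mathbb R}(w(x)-w(M))_+\,dx}{\int_{\mathbb R}w(x)\,dx}.
$$
For a bond configuration $\omega$, with $\omega_b=1$ meaning that $b$ is open, the effective conductance from $v$ to $\Lambda^c$ is
$$
C_\Lambda(\omega)=\inf\Big\{\sum_{b\in E_\Lambda}\omega_b(\nabla_b\psi)^2:\ \psi\in\mathbb R^\Lambda,\ \psi(v)=1\Big\}. \tag{1}
$$
Write $\mathbb P_p$ and $\mathbb E_p$ for the law and expectation of Bernoulli($p$) bond percolation on $G$.

**Theorem 2.** *Let $W$ be admissible.*

*(a) For all $U\in\mathcal U_W$, finite $\Lambda\ni v$, $M>0$ and $t\ge0$,*
$$
\mu_{\Lambda,U}\big(|\phi(v)|>t\big)\le \mathbb E_{p_M}\Big[e^{-\delta_M t^2\,C_\Lambda(\omega)}\Big].
$$

*(b) If $G$ is percolation transient, the laws of $\phi(v)$ form a tight family as $\Lambda$ and $U\in\mathcal U_W$ vary.*

**Theorem 2 implies Theorem 1.** Take
$$
W(x)=\int_0^{|x|}\min\Big(\varepsilon s,\frac{1+\varepsilon}{s}\Big)\,ds .
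$$
For large $|x|$, $e^{-W(x)}$ is a constant multiple of $|x|^{-1-\varepsilon}$. Thus $W$ is admissible, with $2\delta_M=\min(\varepsilon,(1+\varepsilon)/M^2)$. If $U$ is $\varepsilon$-monotone, Lebesgue's theorem on monotone functions gives
$$
U_b(y)-U_b(x)\ge\int_x^yU_b'(s)\,ds\ge W(y)-W(x)\qquad(0\le x\le y).
$$
Hence $U\in\mathcal U_W$. ∎

### Tools

We use two textbook facts.

**Prékopa's theorem** [10]. *If $F:\mathbb R^k\times\mathbb R^l\to[0,\infty)$ is a bounded, log-concave Borel function with bounded support, then $x\mapsto\int F(x,y)\,dy$ is log-concave.* Its short proof is recalled in the appendix.

**Dirichlet's criterion** [12, Theorem 2.12]. *A connected, locally finite graph is transient if and only if, for one (equivalently, every) vertex $u$, the infimum of $\sum_b(\nabla_b\psi)^2$ over finitely supported $\psi$ with $\psi(u)=1$ is positive.* In particular, a connected graph with a transient subgraph is transient.

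## 2. The lemma

Call $g:\mathbb R\to[0,\infty]$ *unimodal* if it is even and nonincreasing on $[0,\infty)$. Nonnegative mixtures and increasing limits of unimodal functions are unimodal.

**Lemma 3.** *On $\mathbb R^n$, let*
$$
F(\phi)=e^{-Q(\phi)}\prod_{i=1}^k g_i(\ell_i(\phi)),
$$
*where $Q\ge0$ is a quadratic form, the $\ell_i$ are linear functionals, and the $g_i$ are bounded and unimodal. Then the image of the measure $F(\phi)\,d\phi$ under any nonzero linear functional has a unimodal density.*

*Proof.* After a linear change of variables, the functional is the first coordinate and the density is $m(x)=\int F(x,y)\,dy$.

Write $g_i=\int_0^\infty\mathbf 1_{\{g_i>s\}}\,ds$. Each set $\{g_i>s\}$ is a symmetric interval, so $F$ is a mixture of functions $e^{-Q}\mathbf 1_K$ with $K$ convex and $K=-K$. By Tonelli's theorem we may assume that $F=e^{-Q}\mathbf 1_K$. Intersecting $K$ with large centered balls and using monotone convergence, we may assume that $K$ is bounded.

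Now $F$ is even and log-concave, and hence so is $m$, by Prékopa's theorem. If $0\le x\le x'$, then $x$ is a convex combination of $x'$ and $-x'$, so $m(x)\ge m(x')$. ∎

## 3. Proof of Theorem 2

Fix $U$, $\Lambda$ and $M$, and write $\delta=\delta_M$ and $p=p_M$.

### The cut

Cut $w$ at height $w(M)$ into a *base* and a *cap*:
$$
w=w_0+w_1,\qquad w_0=\min(w,w(M)),\qquad w_1=(w-w(M))_+ .
$$
Both pieces are unimodal. Moreover,
$$
e^{\delta x^2}w_1(x)\quad\text{is unimodal.} \tag{2}
$$
Indeed, this function vanishes on $[M,\infty)$. On $[0,M]$ it equals $e^{-(W(x)-\delta x^2)}-w(M)e^{\delta x^2}$, which is nonincreasing.

Put
$$
H(\phi)=\prod_{b\in E_\Lambda}e^{-(U_b-W)(\nabla_b\phi)} .
$$
Since $U\in\mathcal U_W$, this is a product of bounded unimodal functions of the gradients. Define a joint law of $\omega\in\{0,1\}^{E_\Lambda}$ and $\phi\in\mathbb R^\Lambda$ by
$$
\mathbf P(\omega,d\phi)=\frac1Z\,H(\phi)\prod_{b\in E_\Lambda}w_{\omega_b}(\nabla_b\phi)\,d\phi .
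$$
Summing over $\omega$ shows that $\phi$ has law $\mu_{\Lambda,U}$. Every $\omega$ has positive probability, because $w_0$ and $w_1$ are positive near $0$.

### Step 1: $\omega$ dominates Bernoulli($p$) percolation

Fix an edge $b$ and the states $\omega_{b'}$ of all other edges. By Lemma 3 with $Q=0$, the image of
$$
H(\phi)\prod_{b'\ne b}w_{\omega_{b'}}(\nabla_{b'}\phi)\,d\phi
$$
under $\phi\mapsto\nabla_b\phi$ has a unimodal density $m$. Note that $0<\int wm\le Z$. We have
$$
\mathbf P\big(\omega_b=1\mid \omega_{b'},\,b'\ne b\big)=\frac{\int w_1m}{\int w\,m}\ \ge\ \frac{\int w_1}{\int w}=p. \tag{3}
$$
The inequality is Chebyshev's. Both $q=w_1/w=(1-w(M)/w)_+$ and $m$ are nonincreasing in $|x|$, so
$$
0\le\frac12\iint\big(q(x)-q(y)\big)\big(m(x)-m(y)\big)w(x)w(y)\,dx\,dy=\int w_1m\int w-\int w_1\int wm .
$$

Now sample $\omega$ one edge at a time, using independent uniform variables $u_b\in(0,1)$. Open $b$ when $u_b$ is at most the conditional probability that $b$ is open given the earlier edges. That probability is an average of those in (3), so it is at least $p$. Hence $\omega_b\ge\mathbf 1_{\{u_b\le p\}}$ for all $b$, which is the required domination.

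### Step 2: given $\omega$, the height has a Gaussian tail bound

Fix $\omega$ and put $c=\delta\,C_\Lambda(\omega)$. By (1), the quadratic form
$$
Q(\phi)=\delta\sum_{b\in E_\Lambda}\omega_b(\nabla_b\phi)^2-c\,\phi(v)^2
$$
is nonnegative. The conditional density of $\phi$ is proportional to
$$
H(\phi)\prod_bw_{\omega_b}(\nabla_b\phi)
=e^{-c\,\phi(v)^2}\cdot\Big[e^{-Q(\phi)}H(\phi)\prod_b e^{\delta\omega_b(\nabla_b\phi)^2}w_{\omega_b}(\nabla_b\phi)\Big].
$$
By (2) and the unimodality of $w_0$, Lemma 3 applies to the expression in brackets, with the functional $\phi\mapsto\phi(v)$. So the conditional density of $\phi(v)$ has the form $\rho(x)=e^{-cx^2}h(x)$ with $h$ unimodal.

It follows that $\rho(x+t)\le e^{-ct^2}\rho(x)$ for $x,t\ge0$. Integrating over $x>0$ and using that $\rho$ is even gives
$$
\mathbf P\big(|\phi(v)|>t\mid\omega\big)\le e^{-\delta t^2C_\Lambda(\omega)} .
$$
By (1), the right side is nonincreasing in $\omega$. Averaging over $\omega$ and applying Step 1 proves (a).

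### Step 3: tightness

Let $C(\omega)=\inf_{\Lambda\ni v}C_\Lambda(\omega)$. By Dirichlet's criterion, $C(\omega)>0$ exactly when the open cluster of $v$ is transient. Part (a) and bounded convergence give, for every $M$,
$$
\limsup_{t\to\infty}\ \sup_{\Lambda,\ U\in\mathcal U_W}\mu_{\Lambda,U}\big(|\phi(v)|>t\big)
\le\lim_{t\to\infty}\mathbb E_{p_M}\big[e^{-\delta_Mt^2C(\omega)}\big]
=\mathbb P_{p_M}(C=0).
$$
As $M\to\infty$ we have $w(M)\downarrow0$, so $p_M\uparrow1$ by monotone convergence. It remains to show that $\mathbb P_p(C=0)\to0$ as $p\uparrow1$.

Couple all values of $p$ by opening $b$ when $u_b\le p$, with independent uniform $u_b\in(0,1)$. Almost surely there is a transient cluster at level $p_0$. Join it to $v$ by a finite path in $G$. For all $p<1$ close enough to $1$, both the path and the cluster are open, so the cluster of $v$ is transient. Thus $\mathbf 1_{\{C=0\}}\to0$ almost surely as $p\uparrow1$, and bounded convergence proves (b). ∎

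## 4. Remarks

**Theorem 2 is strictly stronger than Theorem 1.** It replaces the lower bound $(1+\varepsilon)/x$ on the derivative by integrability of $e^{-W}$, which is already needed to define the model on a single edge.

It also covers potentials for which stage 1 of the earlier proof is impossible. Let $W$ be even, with
$$
W'(x)=x\big(\sin^2(\pi x)+e^{-x}\big)\qquad(x\ge0).
$$
Then $W(x)\sim x^2/4$, and $W$ is admissible with $2\delta_M=e^{-M}$. It is not $\varepsilon$-monotone for any $\varepsilon$, because $W'(n)=ne^{-n}$ at positive integers $n$.

Suppose that $e^{-V}$ were an integrable mixture of centered Gaussians, with $W-V$ nondecreasing on $[0,\infty)$. Laplace transforms are log-convex, so $s\mapsto V(\sqrt s)$ is concave and $V'(x)/x$ is nonincreasing. For $x\in[n,n+1]$ this gives $V'(x)/x\le W'(n)/n=e^{-n}$. Then $V$ is bounded, contradicting integrability.

**Scope.** The paper [11] also proves tail exponents under stronger growth assumptions, and treats other boundary conditions and iterated Laplacians. Those further theorems are not addressed here.

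**Credit.** Subtracting a comparison potential with a monotone remainder, and finishing with a transient percolation cluster, are ideas from Sellke [11]. Cohen-Alloro and Peled [5, Theorem 1.4] observed that convexity gives unimodal height distributions for monotone potentials, which is essentially Lemma 3 with $Q=0$. Factoring out a Gaussian before applying Prékopa's theorem goes back to Brascamp and Lieb [2], and the layer-cake decomposition of a monotone remainder appears in [4]. The joint law $\mathbf P$ is a coupling of Edwards–Sokal type [6], as used for gradient models in [1].

The new ingredients are the cut into cap and base, and the observation (3) that unimodality alone makes the cap edges dominate independent percolation.

## Appendix: proof of Prékopa's theorem

This is the standard level-set proof (see [2]). By integrating out one variable at a time, we may assume $l=1$. Let $m(x)=\int F(x,y)\,dy$, and let $x=(1-\theta)x_0+\theta x_1$ with $0<\theta<1$. We must show that $m(x)\ge m(x_0)^{1-\theta}m(x_1)^\theta$, and may assume that the right side is positive.

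Put $S_i=\sup_yF(x_i,y)$ and $S=S_0^{1-\theta}S_1^\theta$. For $0<s<1$, the sets $I_i(s)=\{y:F(x_i,y)>sS_i\}$ are nonempty intervals. By log-concavity, $\{y:F(x,y)>sS\}$ contains the interval $(1-\theta)I_0(s)+\theta I_1(s)$, whose length is $(1-\theta)|I_0(s)|+\theta|I_1(s)|$. Integrating over $s\in(0,1)$ and applying the arithmetic–geometric mean inequality gives
$$
\frac{m(x)}S\ge(1-\theta)\frac{m(x_0)}{S_0}+\theta\,\frac{m(x_1)}{S_1}\ge\frac{m(x_0)^{1-\theta}m(x_1)^\theta}{S}.\qquad∎
$$
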